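# A short proof of the Deshpande–Müller criterion for a unique nondegenerate positive solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande and Müller characterized the generalized polynomial systems $A(c\circ x^B)=0$ that have a unique, nondegenerate positive solution for all positive parameters $c$. We give a self-contained proof of about one page. One inequality replaces their asymptotic analysis, and a short lemma on one-sided inverses removes the need for the moment map theorem. The only substantial tools are the inverse function theorem and the basic existence theorem for ordinary differential equations.

## 1. The theorem

Let $A\in\mathbb R^{l\times m}$ and $B\in\mathbb R^{n\times m}$. For $c\in\mathbb R^m_{>0}$, consider the system

$$A(c\circ x^B)=0,\qquad x\in\mathbb R^n_{>0}.\tag{1}$$

Here $(x^B)_j=\prod_i x_i^{B_{ij}}$ and $\circ$ is the componentwise product. The functions $\exp$ and $\log$ act componentwise, $\mathbf 1$ is the all-ones vector, and $|\cdot|$ is the Euclidean norm. Put

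$$
\begin{aligned}
P&=\{y\in\mathbb R^m_{>0}: Ay=0,\ \mathbf 1\cdot y=1\},\\
T&=\{t\in\mathbb R^m: At=0,\ \mathbf 1\cdot t=0\},\\
D&=\{z\in\mathbb R^m: Bz=0,\ \mathbf 1\cdot z=0\}.
\end{aligned}
$$

As in [DM], assume $P\neq\emptyset$, since otherwise (1) never has a solution. Let $d=\dim D$, and let the columns of $G$ and $H$ be bases of $T$ and $D$. Then

$$\ker H^{\mathsf T}=D^\perp=\operatorname{im}B^{\mathsf T}+\mathbb R\mathbf 1 .$$

The set $P$ is convex and is open in an affine space with direction $T$. Let $V$ be the vertex set of the polytope $\overline P$. Since $P\subseteq\operatorname{conv}V$, the differences of vertices span $T$, and each coordinate is positive at some vertex. We may therefore define

$$
\begin{aligned}
p&:T\to P, & p(t)&=\frac{\sum_{v\in V}e^{v\cdot t}\,v}{\sum_{v\in V}e^{v\cdot t}},\\
\mu&:T\to\mathbb R^m, & \mu_j(t)&=\max\{v\cdot t: v\in V,\ v_j>0\},\\
\Phi&:P\to\mathbb R^d, & \Phi(y)&=H^{\mathsf T}\log y,\\
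F&:\mathbb R^{\dim T}\to\mathbb R^d_{>0}, & F(\xi)&=p(G\xi)^H .
\end{aligned}
$$

The map $\mu$ is called $\mu^{\max}$ in [DM].

Finally, let $L$ be the span of the differences of the columns of $B$, so that $L^\perp=\{u:B^{\mathsf T}u\in\mathbb R\mathbf 1\}$. In the coordinates $u=\log x$, the solution set of (1) is invariant under translation by $L^\perp$. A solution is *nondegenerate* if the kernel of the Jacobian in these coordinates is exactly $L^\perp$. When $L=\mathbb R^n$, this means that the Jacobian is injective.

**Theorem (Deshpande–Müller).** *Suppose $\dim T=d$. The following are equivalent.*

**(a)** *$F$ is a diffeomorphism.*

**(b)** *Both of the following hold:*

- *(i) there are no $y\in P$, nonzero $t\in T$ and $w\in D^\perp$ with $t=y\circ w$;*
- *(ii) $\mu(t)\notin D^\perp$ for every nonzero $t\in T$.*

**(c)** *$\Phi$ is a diffeomorphism.*

**(d)** *For every $c\in\mathbb R^m_{>0}$, system (1) has exactly one solution up to multiplication by $e^{L^\perp}$, and it is nondegenerate.*

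*If $\dim T\ne d$, then (d) fails.*

The equivalence (a)⇔(b) is the main theorem of [DM] (Theorem 17). Statements (c) and (d) express its meaning on the polytope and for the original system.

### Previous work

The only earlier proof I know is the one in [DM], which adapts the method of Müller, Hofbauer and Regensburger [MHR]. It has three main parts.

1. It quotes the moment map theorem of toric geometry [F, p. 83] and extends it to show that $p$ is an analytic isomorphism (Propositions 5 and 6).
2. It quotes Hadamard's global inversion theorem, reducing (a) to local invertibility and properness. A Jacobian computation settles local invertibility (Theorems 10, 12 and 13).
3. It characterizes properness through a sequential criterion, the asymptotics of $F$ along rays, a passage from rays to arbitrary sequences, and a case distinction on the signs of the growth exponents (Lemmas 11 and 14, Theorems 15 and 16).

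Related recent papers treat multiple positive zeros [CF], generic finiteness [M], and existence through the topological degree [Bi]. To my knowledge, none of them reproves this characterization.

### What is new

The contribution is the proof, which makes two simplifications.

- **Part 3 becomes a single inequality.** In logarithmic coordinates, $F$ stays within a bounded distance of the piecewise linear map $H^{\mathsf T}\mu$; see (3) below. The bound holds on the whole space, so there is no passage from rays to sequences and no case distinction. It also supplies the uniformity over nearby rays that the proof of [DM, Lemma 14] asserts on the basis of a limit along each ray.
- **Part 1 disappears.** We neither quote nor reprove the moment map theorem. Bijectivity of $p$ is needed only when $F$ is already known to be invertible. In that case $p$ has a smooth left inverse, which is enough.

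Hadamard's theorem is not quoted either. We construct the inverse by Ważewski's classical differential equation (see [DGZ]), and the same lemma on one-sided inverses finishes the argument. No result of [DM] or [MHR] is used.

The individual ingredients are standard. Inequality (2) is the usual comparison of a sum of exponentials with its largest term [BV, §3.1.5]. Replacing sums by maxima in a positive parametrization is a basic idea of tropical geometry [PS]. Identity (5) is the variance formula for exponential families.

## 2. Proof that (a), (b) and (c) are equivalent

If $d=0$, all three statements hold trivially, so let $d\geq1$. Put

$$f=\Phi\circ p:T\to\mathbb R^d,\qquad g=H^{\mathsf T}\mu:T\to\mathbb R^d,$$

where $\circ$ between maps denotes composition. The map $g$ is continuous, and $g(st)=s\,g(t)$ for $s\ge0$. The statements of the theorem now read as follows.

- Since $F(\xi)=\exp f(G\xi)$, statement (a) says that $f$ is a diffeomorphism.
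- Since $\Phi'(y)t=H^{\mathsf T}(t_j/y_j)_{j}$, condition (i) says that $\Phi'(y):T\to\mathbb R^d$ is injective for every $y\in P$.
- Condition (ii) says that $g$ vanishes only at $0$.

**The inequality.** Let $q(t)=\sum_{v\in V}e^{v\cdot t}v$. Let $N$ be the number of vertices and $\delta$ the smallest positive entry of any vertex. All entries of vertices lie in $[0,1]$, so

$$\delta\,e^{\mu_j(t)}\le q_j(t)\le N e^{\mu_j(t)}.\tag{2}$$

Thus $\log q-\mu$ is bounded. Since $H^{\mathsf T}\mathbf 1=0$, we have $f=H^{\mathsf T}\log q$. Hence there is a constant $K$ with

$$|f(t)-g(t)|\le K\qquad\text{for all }t\in T.\tag{3}$$

**Lemma.** *Let $X$ and $Y$ be nonempty open subsets of real affine spaces of the same finite dimension, with $Y$ connected. If $\varphi:X\to Y$ and $\psi:Y\to X$ are smooth and $\psi\circ\varphi=\mathrm{id}_X$, then $\varphi\circ\psi=\mathrm{id}_Y$.*

*Proof.* By the chain rule, $\varphi'$ is everywhere injective, hence invertible. So $\varphi(X)$ is open, by the inverse function theorem. It is also closed in $Y$, being the fixed-point set of $\varphi\circ\psi$. Therefore it equals $Y$. ∎

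**(a)⇒(c).** The map $p:T\to P$ has the smooth left inverse $f^{-1}\circ\Phi$. By the Lemma, $p$ is a diffeomorphism. Hence so is $\Phi=f\circ p^{-1}$.

**(c)⇒(b).** Condition (i) is immediate. For (ii), suppose $g(t)=0$. By (3), $|f(st)|\le K$ for all $s\ge0$. So $p(st)$ stays in the compact set $\Phi^{-1}(\{|z|\le K\})\subseteq P$, and it has a limit point $y\in P$ as $s\to\infty$.

In the convex combination $p(st)$, the weights of the vertices that do not maximize $v\cdot t$ tend to $0$. Hence $y$ maximizes the scalar product with $t$ over $\overline P$. But $y+\varepsilon t\in P$ for small $\varepsilon>0$, which forces $t=0$.

**(b)⇒(a).** By (ii), $\alpha=\min\{|g(t)|:t\in T,\ |t|=1\}$ is positive. By (3) and homogeneity,

$$|f(t)|\ge\alpha|t|-K\qquad\text{for all }t\in T.\tag{4}$$

Write $p(t)=\sum_v\lambda_v v$, where $\lambda_v=e^{v\cdot t}/\sum_{v'}e^{v'\cdot t}>0$. The derivative of $\lambda_v$ in a direction $h\in T$ is $\lambda_v\,(v-p(t))\cdot h$. These derivatives sum to zero, so

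$$h\cdot p'(t)h=\sum_{v\in V}\lambda_v\big((v-p(t))\cdot h\big)^2.\tag{5}$$

This is positive for $h\neq0$, because the differences of vertices span $T$. Thus $p'(t):T\to T$ is injective. By (i) and $\dim T=d$, the derivative $f'(t)=\Phi'(p(t))\,p'(t)$ is invertible for every $t$.

For $z\in\mathbb R^d$, consider the following smooth initial value problem in $T$:

$$\dot\gamma=f'(\gamma)^{-1}\big(z-f(0)\big),\qquad\gamma(0)=0 .$$

As long as its solution $\gamma_z$ exists, the chain rule gives

$$f(\gamma_z(s))=(1-s)f(0)+sz .$$

By (4), $\gamma_z(s)$ stays bounded for $0\le s\le1$, so the solution exists on all of $[0,1]$. Solutions depend smoothly on parameters, so $\sigma(z)=\gamma_z(1)$ defines a smooth map $\sigma:\mathbb R^d\to T$ with $f\circ\sigma=\mathrm{id}$. The Lemma, with $\varphi=\sigma$ and $\psi=f$, gives $\sigma\circ f=\mathrm{id}$. Hence $f$ is a diffeomorphism. ∎

This completes the proof of [DM, Theorem 17].

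## 3. Translation to the polynomial system

It remains to treat (d). The correspondence below is Gale duality [BS], in the form given in [MR] and [DM, Theorem 2]. We prove it directly, without assuming $\dim T=d$.

**Solutions.** Fix $c$ and write $x=e^u$. Let $y(u)$ be the vector $c\circ e^{B^{\mathsf T}u}$ rescaled to have coordinate sum $1$. Then:

- $u$ solves (1) if and only if $y(u)\in P$;
- $y(u)=y(\tilde u)$ if and only if $u-\tilde u\in L^\perp$;
- a point $y\in P$ has the form $y(u)$ if and only if $\log y-\log c\in\operatorname{im}B^{\mathsf T}+\mathbb R\mathbf 1=\ker H^{\mathsf T}$.

So the solutions modulo $L^\perp$ correspond bijectively to the fibre $\Phi^{-1}(H^{\mathsf T}\log c)$. As $c$ varies, $H^{\mathsf T}\log c$ takes every value in $\mathbb R^d$. Hence unique existence for all $c$ means that $\Phi$ is bijective.

**Nondegeneracy.** At a solution $u$ with $y=y(u)$, the Jacobian is a positive multiple of $h\mapsto A(y\circ B^{\mathsf T}h)$. Since $A(y\circ\mathbf 1)=0$, the solution is degenerate if and only if

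$$A(y\circ w)=0\quad\text{for some }w\in D^\perp\setminus\mathbb R\mathbf 1 .$$

Given such a $w$, replace it by $w-(y\cdot w)\mathbf 1$. Then $y\circ w\in T\setminus\{0\}$, so (i) fails at $y$. Conversely, suppose $w\in D^\perp$ and $y\circ w\in T\setminus\{0\}$. Then $A(y\circ w)=0$, and $w\notin\mathbb R\mathbf 1$ because $y\notin T$.

Thus the solution is nondegenerate if and only if $\Phi'(y)$ is injective. Every $y\in P$ arises from a solution: take $c=y$ and $u=0$.

**Conclusion.** Statement (d) says exactly that $\Phi$ is bijective and has an injective derivative everywhere. Injectivity of the derivative gives $\dim T\le d$. Surjectivity of $\Phi$ gives $\dim T\ge d$, since a smooth image of a space of lower dimension has measure zero. So (d) fails if $\dim T\neq d$. If $\dim T=d$, the inverse function theorem shows that (d) is equivalent to (c). ∎

## 4. Two consequences

For completeness we derive the sign criterion [DM, Theorem 21], by the argument given there.

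**Corollary 1.** *Let $\dim T=d$ and $\operatorname{sign}(T)\cap\operatorname{sign}(D^\perp)=\{0\}$. Suppose that, for every nonempty proper face $Q$ of $\overline P$, no nonnegative vector in $D^\perp$ has support $\{j:y_j=0\text{ for all }y\in Q\}$. Then (a)–(d) hold.*

*Proof.* Condition (i) holds because $y\circ w$ and $w$ have the same signs. For (ii), let $t\in T$ be nonzero. The function $y\mapsto y\cdot t$ attains its maximum $M$ over $\overline P$ on a nonempty proper face $Q$. The vector $M\mathbf 1-\mu(t)$ is nonnegative, and its $j$-th entry is positive exactly when $v_j=0$ for all vertices $v$ of $Q$. By hypothesis it is not in $D^\perp$. Since $\mathbf 1\in D^\perp$, neither is $\mu(t)$. ∎

Because (3) is uniform, the proof also gives an explicit bound on the solution, which does not appear in [DM].

**Corollary 2.** *Suppose $d\geq1$ and (d) holds. With the constants of Section 2, the solution $y\in P$ for the parameter $c$ satisfies*

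$$y_j\ \ge\ \frac{\delta}{N}\exp\!\Big(-\frac{2}{\alpha}\big(|H^{\mathsf T}\log c|+K\big)\Big)\qquad(j=1,\dots,m).$$

*Proof.* We have $y=p(t)$, where $f(t)=H^{\mathsf T}\log c$. By (4), $|t|\le(|H^{\mathsf T}\log c|+K)/\alpha$. Every vertex satisfies $|v\cdot t|\le|t|$, so $p_j(t)\ge\delta e^{-|t|}/(Ne^{|t|})$. ∎

## References

[Bi] F. Bihan, *Topological degree of fewnomial maps*, arXiv:2610.29808.

[BS] F. Bihan and F. Sottile, *New fewnomial upper bounds from Gale dual polynomial systems*, Mosc. Math. J. 7 (2007), no. 3.

[BV] S. Boyd and L. Vandenberghe, *Convex Optimization*, Cambridge University Press, 2004.

[CF] C. Checa and E. Feliu, *An effective criterion for multiple positive zeros of vertically parametrized polynomial systems*, arXiv:2512.07560.

[DGZ] G. De Marco, G. Gorni and G. Zampieri, *Global inversion of functions: an introduction*, NoDEA 1 (1994); arXiv:1410.7902.

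[DM] A. Deshpande and S. Müller, *Existence of a unique, nondegenerate solution to parametrized systems of generalized polynomial equations*, arXiv:2409.11288. Numbering refers to the current version.

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[M] S. Müller, *Generic finiteness of solutions to parametrized systems of generalized polynomial inequalities*, arXiv:2610.28588.

[MHR] S. Müller, J. Hofbauer and G. Regensburger, *On the bijectivity of families of exponential/generalized polynomial maps*, SIAM J. Appl. Algebra Geom. 3 (2019), 412–438.

[MR] S. Müller and G. Regensburger, *Parametrized systems of generalized polynomial inequalities via linear algebra and convex geometry*, Positivity 30 (2026), article 4.

[PS] L. Pachter and B. Sturmfels, *Tropical geometry of statistical models*, Proc. Natl. Acad. Sci. USA 101 (2004); arXiv:q-bio/0311009.
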